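\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm, enumitem}
\usepackage[dvipsnames]{xcolor}
\usepackage[colorlinks=true, allcolors=MidnightBlue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]

\newenvironment{proofclaim}
  {\renewcommand{\qedsymbol}{\ensuremath{\lozenge}}\begin{proof}[Proof of claim]}
  {\end{proof}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\defin}[1]{\emph{\textcolor{Maroon}{#1}}}
\DeclareMathOperator{\ar}{ar}
\let\leq\leqslant
\let\geq\geqslant
\let\epsilon\varepsilon
\setenumerate{label=\textup{(\roman*)}, leftmargin=*, widest=iii}

\title[Separating a planar graph with two shortest paths]{A tight bound on separating a planar graph with two shortest paths}
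\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every connected planar graph with edge lengths and vertex weights has two shortest paths whose removal leaves no component with more than $3/5$ of the total weight. This improves on the ratio $2/3$ of Lipton and Tarjan (1979).

We also show that $3/5$ is best possible, even for unweighted graphs, and even if the second path only has to be shortest once the first one is deleted. In particular, two shortest paths do not always suffice to halve a planar graph, which answers a question of Diot and Gavoille (2009).
\end{abstract}

\maketitle

\section{Introduction}

Consider a connected planar graph with nonnegative lengths on its edges and nonnegative weights on its vertices. Call a collection of paths \defin{$\beta$-balanced} if deleting their vertices leaves no component with more than a fraction $\beta$ of the total weight. Let $\beta(k)$ be the infimum of the numbers $\beta$ for which every such graph has a $\beta$-balanced collection of $k$ shortest paths. The fundamental cycle lemma of Lipton and Tarjan~\cite{LT79}, from 1979, gives $\beta(2)\leq 2/3$, and Thorup~\cite{Tho04} showed in 2004 that $\beta(3)\leq 1/2$. These separators are a standard tool for distance oracles~\cite{Tho04}, routing~\cite{AG06}, metric embeddings~\cite{Fil19} and network design~\cite{CJ26}. In 2009, Diot and Gavoille~\cite{DG09} asked whether two shortest paths are already enough to halve every planar graph, and proved that they are enough for graphs that can be halved by the boundary of a face; see also~\cite{DG10}. To our knowledge, this question has remained open and the bound $2/3$ has not been improved.

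In this paper, we prove that $\beta(2)=3/5$.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item\label{it:upper} Every connected planar graph with nonnegative edge lengths and vertex weights has a $3/5$-balanced pair of shortest paths.
\item\label{it:lower} For every $\beta<3/5$, there is a connected planar graph $G$ with unit lengths and unit weights that has no $\beta$-balanced pair $P,Q$ in which $P$ is a shortest path of $G$ and $Q$ is a shortest path of $G$ or of $G-V(P)$.
\end{enumerate}
\end{theorem}

Taking $\beta=1/2$ in~\ref{it:lower} answers the question of Diot and Gavoille in the negative, so the three paths in Thorup's lemma are necessary. This holds also in the more permissive model of Abraham and Gavoille~\cite{AG06}, where a path may be chosen after the earlier ones have been deleted. The closest earlier result in this direction is due to Liokumovich~\cite{Lio14}: a Riemannian sphere of diameter $1$ may require arbitrarily long curves to be cut into two parts of equal area. That theorem is what suggested a negative answer to us, but it does not give the constant and we do not use it.

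One step of our proof of~\ref{it:upper} resembles the necklace splitting idea that Cames van Batenburg, Claus, Joret, Petit, Raymond and Robinson~\cite{CCJPRR26} introduced to bound the treewidth of planar graphs excluding a grid minor. Let us recall their argument before describing ours. Given a shortest-path tree, they orient each edge of its co-tree towards the heavier side, and consider a face that is a sink. They arrange the vertices of this face on a necklace, separated by the weights that lie behind its edges. By comparing each bead with the position opposite to it, they find two vertices that are almost opposite, and cut the face there. Their necklace has enough beads for a counting argument to produce such a pair. In a triangulation, however, the sink has only three vertices. Two of them are at least a third of a turn apart, which is the bound of Lipton and Tarjan, and nothing better holds for a single necklace.

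Informally, our approach is to let the necklace move. For any two points $p,q$ of the sphere, we send a unit flow of minimum cost from $p$ to $q$ and decompose it into noncrossing shortest paths. These paths are the beads, and the distance between two beads is the weight enclosed between them. The pair $(p,q)$ has four degrees of freedom, and a topological argument lets us spend them on making the first and third Fourier coefficients of the necklace vanish. The first coefficient plays the role of the sink condition. The third one forces two beads to be $2/5$ of a turn apart.

No freedom is left for the fifth coefficient, and this is the source of~\ref{it:lower}. We perturb the round sphere by a polynomial of degree $5$, so that two shortest curves between almost antipodal points cannot make an angle noticeably larger than $4\pi/5$. We then approximate this sphere by planar graphs.

Two remarks are in order. First, although the proof of~\ref{it:upper} is topological, the paths can be found in polynomial time: break ties between lengths so that shortest paths are unique, and try all pairs. Second, the graphs in~\ref{it:lower} come from a compactness argument, and we give no bound on their size.

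Section~\ref{sec:prelim} collects the definitions and the standard facts that we need. Section~\ref{sec:split} contains the necklace argument, which gives the upper bound. Section~\ref{sec:main} gives the lower bound and completes the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite, simple and undirected. A \defin{shortest path} is a path of minimum length between its ends, and a single vertex counts as one. If $w$ is a weight function on the vertices, then $w(A)$ is the total weight of a set $A$.

Let $X$ be a triangulation of an oriented sphere $S$, with at least four vertices. Faces are open sets. We identify each closed face with an equilateral triangle, so that any two points $x,y$ of a closed face are joined by an oriented \defin{segment} $[x,y]$. A point $p\in S$ has barycentric coordinates $(p_a)_{a\in V(X)}$, which are nonnegative, sum to $1$, and vanish outside the corners of any closed face containing $p$. The \defin{star} of a vertex $u$ is the open set $U_u=\{p\in S: p_u>0\}$.

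A \defin{chain} is a finite real linear combination of segments, where $[y,x]=-[x,y]$, and $[x,z]=[x,y]+[y,z]$ if $y$ lies on $[x,z]$. It is \defin{integral} if its coefficients are integers. We view oriented paths of $X$ as integral chains. The \defin{boundary} of a chain is defined linearly by $\partial[x,y]=y-x$, and a chain is \defin{closed} if its boundary is zero.

A \defin{step function} is a real function $h$ that is defined and locally constant on $S$ outside finitely many segments. We let $\partial h$ be the chain whose coefficient on a small oriented segment is the value of $h$ on its left minus the value on its right. By planar duality, every closed chain is $\partial h$ for some step function $h$. This function is unique up to an additive constant, and can be chosen integer-valued if the chain is integral. For three points $x,y,z$ of a closed face, $\Delta(x,y,z)$ denotes the signed indicator function of the triangle that they span, so that $\partial\Delta(x,y,z)=[x,y]+[y,z]+[z,x]$.

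We need two standard facts on complex line bundles; see~\cite{BT82,MS74}. For the first, suppose that continuous functions $\lambda_{uu'}=-\lambda_{u'u}\colon U_u\cap U_{u'}\to\R$ are given, and that $g_{uu'}=\exp(2\pi i\lambda_{uu'})$ satisfies $g_{uu'}g_{u'u''}=g_{uu''}$. Then the $g_{uu'}$ are the transition functions of a line bundle on $S$. On each positively oriented face $uu'u''$, the function $\lambda_{uu'}+\lambda_{u'u''}+\lambda_{u''u}$ is a constant integer. The sum of these integers over all faces is, up to sign, the \defin{degree} (first Chern number) of the bundle. The second fact is that a bundle with nonzero Euler class has no nowhere-zero section. We use it in the following form.

\begin{lemma}\label{lem:zero}
Let $\Lambda$ be a complex line bundle of nonzero degree on $S$, and let $L$ be the line bundle on $S\times S$ whose fibre over $(p,q)$ is $\Lambda_p^{-1}\otimes\Lambda_q$. If $z_1$ and $z_3$ are continuous sections of $L$ and $L^{\otimes3}$, respectively, then they have a common zero.
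\end{lemma}

\begin{proof}
Let $d$ be the degree, and let $\alpha_1,\alpha_2\in H^2(S\times S;\Z)$ be the generators coming from the two factors. We have $\alpha_1^2=\alpha_2^2=0$, the product $\alpha_1\alpha_2$ generates $H^4(S\times S;\Z)\cong\Z$, and $c_1(L)=d(\alpha_2-\alpha_1)$. The Euler class of $L\oplus L^{\otimes3}$ is therefore $3c_1(L)^2=-6d^2\alpha_1\alpha_2\neq0$.
\end{proof}

In Section~\ref{sec:main} we work on the unit sphere $\Sph\subseteq\R^3$. Its usual distance is denoted by $d_0$, and \defin{area} is normalized so that $\Sph$ has area $1$. A (reversible) \defin{Finsler metric} is a function $\Phi(p,\xi)$ of a point $p$ and a tangent vector $\xi$ at $p$, which is smooth and positive for $\xi\neq0$, satisfies $\Phi(p,t\xi)=|t|\Phi(p,\xi)$, and is such that the Hessian of $\Phi^2$ in $\xi$ is positive definite for $\xi\neq0$. The length of a curve $\gamma$ is $|\gamma|=\int\Phi(\gamma,\dot\gamma)$. Any two points are joined by a shortest curve. The locally shortest curves of unit speed are smooth and are called \defin{geodesics}. They solve a second-order differential equation that depends smoothly on $\Phi$, and the resulting exponential map is of class $C^1$. We refer to~\cite{BCS00} for these facts.

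Finally, we use the \defin{Bernstein--Szeg\H{o} inequality} \cite[Section~5.1]{BE95}: if $g$ is a real trigonometric polynomial of degree at most $n$ and $M=\max|g|$, then $(g')^2+n^2g^2\leq n^2M^2$.

\section{Splitting a planar graph along two shortest paths}\label{sec:split}

We prove the upper bound in the following form, which bounds the two sides of a separation and not just its components.

\begin{theorem}\label{thm:split}
Let $G$ be a connected planar graph with nonnegative edge lengths and with nonnegative vertex weights $w$ summing to $1$. Then there are shortest paths $P,Q$ in $G$, and a partition of the remaining vertices into two possibly empty sets $A,B$ with no edge between them, such that $w(A)\leq3/5$ and $w(B)\leq3/5$.
\end{theorem}

\begin{proof}
Call a tuple $(P,Q,A,B)$ as in the statement, without the condition on the weights, a \defin{split}. There are finitely many splits. It is thus enough to find, for every $\eta>0$, a split with $w(A),w(B)\leq3/5+\eta$. We may assume that $G$ has at least two vertices.

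There are four steps. We first define a flow between any two points of the sphere, and then turn each flow into a necklace of shortest paths. Next we select one of these necklaces, and finally we split it.

\medskip
\textbf{Step 1: Defining a flow between any two points.}

Draw $G$ on a sphere $S$. For each $x\in V(G)$, add two vertices $x',x''$ and three edges of length $1$, so that $xx'x''$ bounds a new face $T_x$. Let $G^+$ be the resulting graph. Add edges to $G^+$ until it becomes a triangulation $X$, giving each of them a length larger than the total length of $G^+$. Every $T_x$ is a face of $X$, and every shortest path of $X$ lies in $G^+$. Let $\mu$ be the probability measure on $S$ that spreads the mass $w(x)$ uniformly over $T_x$, for each $x\in V(G)$.

Perturb the lengths so that they are positive and no nonempty signed sum of lengths of distinct edges is zero. We take the perturbation so small that every shortest path for the new lengths $\ell$ is a shortest path for the old ones.

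The \defin{shadow} of a shortest path $R$ of $X$ is obtained by replacing each vertex $x'$ or $x''$ of $R$ by $x$, and ignoring repetitions. Since $x$ separates $\{x',x''\}$ from the rest of $G^+$, the shadow is either a single vertex or the subpath $R\cap G$. In both cases it is a shortest path of $G$.

The \defin{cost} of a chain $\varphi$ supported on the edges of $X$ is $\sum_e\ell(e)|\varphi(e)|$. For $p,q\in S$, let $\varphi_{p,q}$ be such a chain of minimum cost subject to
\[
\partial\varphi_{p,q}=\sum_{a\in V(X)}(q_a-p_a)\,a .
\]

\begin{claim}\label{cl:flow}
The chain $\varphi_{p,q}$ is unique and depends continuously on $(p,q)$. Its support is a forest, and every oriented path along which it is positive is a shortest path of $X$.
\end{claim}

\begin{proofclaim}
Suppose that the support of an optimal chain contains a cycle. Adding a small multiple of this cycle changes the cost by the same multiple of a nonzero signed sum of lengths, so one of the two signs lowers the cost. Hence the support is a forest. If $\varphi\neq\varphi'$ are both optimal, then so are their convex combinations. The support of a generic one contains the support of the nonzero closed chain $\varphi-\varphi'$, and thus a cycle. This proves uniqueness.

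The optimal cost is a norm of the prescribed boundary, and so is continuous. Therefore optimal chains are bounded and their limits are optimal, and continuity follows from uniqueness. Lastly, if $\varphi_{p,q}$ is positive along a path that is not shortest, then moving a small amount of flow to a shorter path lowers the cost.
\end{proofclaim}

We connect this flow to the points $p$ and $q$ themselves by setting
\[
\psi_{p,q}=\sum_{a:\,p_a>0}p_a[p,a]+\varphi_{p,q}+\sum_{a:\,q_a>0}q_a[a,q].
\]
Note that $\partial\psi_{p,q}=q-p$.

\medskip
\textbf{Step 2: Turning the flow into a necklace.}

We decompose the flow by rounding a potential on the faces, a classical device for planar flows (see Hassin~\cite{Has81}). Fix $p,q\in S$ and an integral chain $\rho$ with $\partial\rho=q-p$, called the \defin{reference chain}. Choose a step function $h$ with $\partial h=\psi_{p,q}-\rho$. For $t\in\R$, let
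\[
\gamma_t=\rho+\partial\floor{h+t}
\qquad\text{and}\qquad
\theta(t)=\int_S\floor{h+t}\,d\mu .
\]
The chain $\gamma_t$ is integral and $\partial\gamma_t=q-p$. For real numbers $r,r'$, the difference $\floor{r}-\floor{r'}$ is the floor or the ceiling of $r-r'$. Hence
\begin{equation}\label{eq:round}
\text{each coefficient of $\gamma_t$ is the floor or the ceiling of that of $\psi_{p,q}$.}
\end{equation}
The function $\theta$ is nondecreasing and right-continuous, takes finitely many values on $[0,1]$, and satisfies $\theta(t+1)=\theta(t)+1$. Its values modulo $1$ are the \defin{beads} of a necklace on the circle $\R/\Z$.

Say that $(p,q)$ is \defin{generic} if $p$ and $q$ lie in faces $F_p$ and $F_q$, possibly the same, and no two of the six segments joining them to the corners of their faces share more than one point. Generic pairs are dense in $S\times S$.

\begin{claim}\label{cl:beads}
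Suppose that $(p,q)$ is generic. Let $t<t'<t+1$ and $\sigma=\theta(t')-\theta(t)$. Then there is a split with $w(A)\leq\sigma$ and $w(B)\leq1-\sigma$.
\end{claim}

\begin{proofclaim}
Let $\pi_t$ be the restriction of $\gamma_t$ to the edges of $X$. By~\eqref{eq:round}, on each edge it is either zero or has the sign of $\varphi_{p,q}$. A chain supported on a forest is determined by its boundary. Thus, by Claim~\ref{cl:flow}, if $\partial\pi_t=b-a$ for two vertices $a,b$, then $\pi_t$ is a shortest $a$--$b$ path, and it is zero if $a=b$. Also by~\eqref{eq:round}, the coefficients of $\gamma_t$ along the six segments are $0$ or $1$, and $\gamma_t$ vanishes elsewhere inside the faces. We now define a shortest path $R_t$ of $X$ that meets the boundaries of both $F_p$ and $F_q$.

\textbf{Case 1: $F_p\neq F_q$.} The six segments do not cross. As $\partial\gamma_t=q-p$, the chain $\gamma_t$ uses exactly one segment $[p,a]$ and exactly one segment $[b,q]$. So $\gamma_t=[p,a]+R_t+[b,q]$, where $R_t$ is a shortest $a$--$b$ path, possibly a single vertex.

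\textbf{Case 2: $F_p=F_q$.} At a corner $a$ of this face, the coefficient of $\partial\pi_t$ is the difference of the coefficients of $\gamma_t$ on $[a,q]$ and $[p,a]$ near $a$, so it is $-1$, $0$ or $1$. At all other vertices it is zero. The three coefficients sum to zero, and hence $\partial\pi_t=b-a$ for two corners $a,b$, possibly equal. Let $R_t$ be the path $\pi_t$ if $a\neq b$, and any corner of the face otherwise.

Define $R_{t'}$ in the same way, and let $P,Q$ be the shadows of $R_t,R_{t'}$. The function $I=\floor{h+t'}-\floor{h+t}$ takes only the values $0$ and $1$, and
\[
\int_S I\,d\mu=\sigma,\qquad \partial I=\gamma_{t'}-\gamma_t .
\]
In particular, $I$ is constant on every face other than $F_p$ and $F_q$.

Let $x$ be a vertex of $G$ outside $P\cup Q$. Then $R_t$ and $R_{t'}$ avoid the corners of $T_x$. So $T_x$ is neither $F_p$ nor $F_q$, and $I$ is constant on it. Put $x$ in $A$ if this constant is $1$, and in $B$ otherwise. Then $w(A)\leq\sigma$ and $w(B)\leq1-\sigma$.

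It remains to consider an edge $xy$ of $G$ with $x,y\in A\cup B$. In Case~1, the connected set $T_x\cup xy\cup T_y$ avoids the support of $\partial I$, so $I$ is constant on it. In Case~2, the faces around $x$ other than $F_p$ form a sequence in which consecutive faces share an edge incident to $x$, and $\partial I$ vanishes on these edges. Hence $I$ takes the same value on all these faces, among which is $T_x$. The same holds at $y$, and $xy$ lies on a face other than $F_p$. In both cases, $x$ and $y$ are in the same part.
\end{proofclaim}

\medskip
\textbf{Step 3: Selecting a necklace.}

For $k\in\{1,3\}$, consider the Fourier coefficient
\[
z_k=\int_0^1e^{2\pi ik\theta(t)}\,dt .
\]
The integrand has period $1$, and adding a constant to $h$ only shifts $t$. So $z_k$ depends only on $p$, $q$ and the reference chain.

We choose reference chains locally. Fix a vertex $o$ of $X$, and for each vertex $u$ fix a path $\rho_u$ of $X$ from $o$ to $u$. For $p\in U_u$, let $\rho_u(p)=\rho_u+[u,p]$. For $(p,q)\in U_u\times U_v$, let $\theta^{uv}_{p,q}$ and $z_k^{uv}(p,q)$ be obtained with the reference chain $\rho_v(q)-\rho_u(p)$.

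\begin{claim}\label{cl:cont}
The functions $h$ can be chosen so that $(p,q)\mapsto\theta^{uv}_{p,q}$ is a continuous map from $U_u\times U_v$ to $L^1[0,1]$. In particular, $z_k^{uv}$ is continuous.
\end{claim}

\begin{proofclaim}
With sums ranging over the nonzero barycentric coordinates, we have
\[
\psi_{p,q}-\rho_v(q)+\rho_u(p)=\partial\Bigl(\sum_ap_a\Delta(u,p,a)+\sum_aq_a\Delta(a,q,v)\Bigr)+c,
\]
where $c=\sum_ap_a[u,a]+\varphi_{p,q}+\sum_aq_a[a,v]+\rho_u-\rho_v$. The chain $c$ is closed, is supported on the edges of $X$, and depends continuously on $(p,q)$ by Claim~\ref{cl:flow}. Write $c=\partial h_c$, where $h_c$ vanishes on some fixed face, and let $h$ be the sum of $h_c$ and the function in parentheses. Then $h$ depends continuously on $(p,q)$ as an element of $L^1(\mu)$. Since $\int_0^1|\floor{r+t}-\floor{r'+t}|\,dt=|r-r'|$ for all real $r,r'$, the map from $h\in L^1(\mu)$ to $\theta\in L^1[0,1]$ is $1$-Lipschitz.
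\end{proofclaim}

\begin{claim}\label{cl:zero}
There are vertices $u,v$ and a pair $(p,q)\in U_u\times U_v$ such that $z_1^{uv}(p,q)=z_3^{uv}(p,q)=0$.
\end{claim}

\begin{proofclaim}
For a closed integral chain $c$, write $c=\partial W$ with $W$ integer-valued, and let $\ar(c)=\int W\,d\mu$. This is well defined modulo $1$, because $\mu(S)=1$, and it is additive in $c$. Adding $c$ to the reference chain replaces $h$ by $h-W$, and thus multiplies $z_k$ by $e^{-2\pi ik\ar(c)}$. Consequently, if we set
\[
g_{uu'}(p)=\exp\bigl(2\pi i\ar(\rho_u(p)-\rho_{u'}(p))\bigr)\qquad\text{for }p\in U_u\cap U_{u'},
\]
then $g_{uu'}g_{u'u''}=g_{uu''}$ and
\begin{equation}\label{eq:transition}
z_k^{u'v'}(p,q)=\bigl(g_{uu'}(p)^{-1}g_{vv'}(q)\bigr)^k\,z_k^{uv}(p,q).
\end{equation}

For every edge $uu'$, choose real numbers $\omega(u,u')=-\omega(u',u)$ such that $\omega(u,u')$ is congruent to $\ar(\rho_u+[u,u']-\rho_{u'})$ modulo $1$. Then $g_{uu'}=\exp(2\pi i\lambda_{uu'})$, where
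\[
\lambda_{uu'}(p)=\omega(u,u')+\int_S\Delta(u,p,u')\,d\mu
\]
is continuous in $p$. So the $g_{uu'}$ define a line bundle $\Lambda$ on $S$. If $p$ lies in a positively oriented face $F=uu'u''$, then the triangles $upu'$, $u'pu''$ and $u''pu$ are negatively oriented and partition $F$. Hence
\[
\lambda_{uu'}(p)+\lambda_{u'u''}(p)+\lambda_{u''u}(p)=\omega(u,u')+\omega(u',u'')+\omega(u'',u)-\mu(F).
\]
When we sum over all faces, the terms $\omega$ cancel and we obtain $-\mu(S)=-1$. Thus $\Lambda$ has degree $\pm1$. By~\eqref{eq:transition} and Claim~\ref{cl:cont}, the functions $z_k^{uv}$ form a continuous section of $L^{\otimes k}$, with $L$ as in Lemma~\ref{lem:zero}. That lemma gives the common zero.
\end{proofclaim}

\medskip
\textbf{Step 4: Splitting the necklace.}

Fix $u,v,p,q$ as in Claim~\ref{cl:zero}, and let $\theta=\theta^{uv}_{p,q}$. As in~\cite{CCJPRR26}, we compare the beads with the positions opposite to them. The next claim is a special case of a theorem of Adams, Bush and Frick~\cite{ABF20}; we include the short proof.

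\begin{claim}\label{cl:necklace}
There are two beads at distance at least $2/5$ in $\R/\Z$.
\end{claim}

\begin{proofclaim}
Suppose not. Color the beads blue, and color the points opposite to them red. Then every blue point is at distance more than $1/2-2/5=1/10$ from every red point. Call the open arc between two consecutive colored points a \defin{gap} if these points have different colors. There are fewer than ten gaps.

Walking from a blue point to the opposite red point, we cross an odd number $m$ of gaps. The remaining gaps are opposite to these, so $2m<10$ and $m\in\{1,3\}$. Choose points $s_1,\dots,s_m$, one in each gap that we crossed, and let
\[
g(s)=\prod_{j=1}^m\sin\bigl(2\pi(s-s_j)\bigr).
\]
This function changes sign once in each gap and has no other zero. It therefore has the same nonzero sign at all blue points, and $\int_0^1g(\theta(t))\,dt\neq0$. On the other hand, $g$ is a linear combination of $e^{\pm2\pi is}$ and $e^{\pm6\pi is}$, so the integral is zero because $z_1=z_3=0$.
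\end{proofclaim}

Let $\eta>0$. Modulo $1$, the function $\theta$ takes each of the two values given by Claim~\ref{cl:necklace} on a subset of $[0,1]$ of positive measure. By Claim~\ref{cl:cont}, a generic pair $(p',q')$ sufficiently close to $(p,q)$ thus has two beads at distance at least $2/5-\eta$. Write them as $\theta'(t)$ and $\theta'(t')$ with $t<t'<t+1$, where $\theta'=\theta^{uv}_{p',q'}$. The difference $\sigma=\theta'(t')-\theta'(t)$ lies in $[0,1]$, and hence in $[2/5-\eta,3/5+\eta]$. Claim~\ref{cl:beads} now gives a split with $w(A),w(B)\leq3/5+\eta$, as required.
\end{proof}

\section{Proof of Main Theorem}\label{sec:main}

To treat both kinds of second paths at once, we use the following notion. A path $Q$ is \defin{taut} with respect to a path $P$ of $G$ if no path of $G-V(P)$ joining two vertices of $Q$ is shorter than the subpath of $Q$ between these vertices.

\begin{theorem}[Main Technical Theorem]\label{thm:technical}
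For every $\beta<3/5$, there is a connected planar graph $G$ with unit edge lengths such that the following holds. If $P$ is a shortest path of $G$ and $Q$ is taut with respect to $P$, then some component of $G-V(P)-V(Q)$ has more than $\beta|V(G)|$ vertices.
\end{theorem}

Theorem~\ref{thm:main} follows at once. Part~\ref{it:upper} is a consequence of Theorem~\ref{thm:split}, after scaling the weights. Part~\ref{it:lower} is a consequence of Theorem~\ref{thm:technical}, since shortest paths of $G$ and of $G-V(P)$ are taut with respect to $P$.

We first prove a continuous analogue of Theorem~\ref{thm:technical}, and then transfer it to graphs.

\subsection{A family of almost round spheres}

Our construction is based on the odd polynomial
\[
H(v_1,v_2,v_3)=\operatorname{Re}\bigl((v_1+iv_2)^5\bigr)+v_3^3 .
\]
For $p\in\Sph$, let $C_p$ be the great circle of unit vectors orthogonal to $p$. The angle $4\pi/5$ in the next lemma also appears in Vinzant's description of the edges of the Barvinok--Novik orbitope~\cite{Vin11}.

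\begin{lemma}\label{lem:angle}
Let $p\in\Sph$, let $s\in\R$, and let $u\in\R^3$ be orthogonal to $p$, with $(s,u)\neq(0,0)$. Then any two minimizers of $g(e)=sH(e)-\ip{u}{e}$ on $C_p$ make an angle of at most $4\pi/5$.
\end{lemma}

\begin{proof}
Parametrize $C_p$ by an angle $\tau$. Then $H$ and $g$ are trigonometric polynomials in $\tau$ of degree at most $5$.

Let us check that $H$ has degree larger than $1$ on $C_p$. Write $v_1+iv_2=\alpha e^{i\tau}+\alpha'e^{-i\tau}$. The coefficient of $e^{5i\tau}$ in $H$ is $(\alpha^5+\overline{\alpha'}^{\,5})/2$, which is nonzero unless $|\alpha|=|\alpha'|$. If $|\alpha|=|\alpha'|$, then $C_p$ projects onto a segment of the $(v_1,v_2)$-plane, so it passes through $(0,0,\pm1)$. For a suitable choice of $\tau$ and a constant $c$, we then have $H=c\cos^5\tau+\sin^3\tau$, in which $\sin3\tau$ has coefficient $-1/4$.

It follows that $g$ is not identically zero on $C_p$. Let $M=\max|g|>0$. Since $g(-e)=-g(e)$, any two minimizers $v,v'$ satisfy $g(v)=-M$ and $g(-v')=M$. By the Bernstein--Szeg\H{o} inequality, $\arcsin(g/M)$ is a $5$-Lipschitz function of $\tau$. So the angle between $v$ and $-v'$ is at least $\pi/5$.
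\end{proof}

For a unit tangent vector $v$ at $p\in\Sph$, let $f(p,v)=\frac12\ip{\nabla H(v)}{p}$. As $H$ is odd, $f(p,-v)=f(p,v)$. The half great circle $\gamma(t)=p\cos t+v\sin t$, $0\leq t\leq\pi$, has midpoint $v$ and satisfies $\ddot\gamma=-\gamma$. Hence
\begin{equation}\label{eq:half}
\int_0^\pi f(\gamma,\dot\gamma)\,dt=-\frac12\int_0^\pi\frac{d}{dt}H(\dot\gamma)\,dt=\frac{H(v)-H(-v)}2=H(v).
\end{equation}
For small $\epsilon>0$, the function
\[
\Phi_\epsilon(p,\xi)=\|\xi\|\bigl(1+\epsilon f(p,\xi/\|\xi\|)\bigr)
\]
is a Finsler metric, because positive definiteness is an open condition. By~\eqref{eq:half}, a half great circle with midpoint $v$ has length $\pi+\epsilon H(v)$. (Odd perturbations of the round metric are familiar from the study of Zoll surfaces~\cite{Gui76}.)

The metrics $\Phi_\epsilon$ converge smoothly to the round metric as $\epsilon\to0$, which has three consequences.
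\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:diam} The diameter of $\Phi_\epsilon$ tends to $\pi$.
\item\label{it:conv} Any sequence of geodesics of $\Phi_\epsilon$ of bounded length, with $\epsilon\to0$, has a subsequence converging in $C^1$ to an arc of a great circle.
\item\label{it:inj} There are numbers $r_\epsilon\to\pi$ such that any two points, possibly equal, are joined by at most one geodesic of $\Phi_\epsilon$ of length at most $r_\epsilon$.
\end{enumerate}
For~\ref{it:inj}, recall that the round exponential map embeds every closed ball of radius less than $\pi$, and that embeddings of a compact ball are stable under $C^1$-small perturbations.

Let $P$ be a shortest curve of $\Phi_\epsilon$, possibly a single point. An \defin{ear} of $P$ is a geodesic $E$ of positive length whose ends lie on $P$, and whose interior is simple and disjoint from $P$. The part of $P$ between the ends of $E$ is another geodesic with the same ends, and it is not longer than $E$. So, by~\ref{it:inj},
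\begin{equation}\label{eq:ear}
|E|>r_\epsilon .
\end{equation}
The set $P\cup E$ contains exactly one simple closed curve. We call $E$ \defin{$\beta$-balanced} if both sides of this curve have area at most $\beta$.

\begin{lemma}\label{lem:noear}
Let $\beta<3/5$. If $\epsilon$ is small enough, then no shortest curve $P$ of $\Phi_\epsilon$ has a $\beta$-balanced ear $E$ with $|E|\leq|P|$.
\end{lemma}

\begin{proof}
Suppose that such curves $P,E$ exist for a sequence of values $\epsilon\to0$. We omit the index $\epsilon$ and pass to subsequences freely. By~\ref{it:diam} and~\eqref{eq:ear}, both $|E|$ and $|P|$ tend to $\pi$. By~\ref{it:conv}, both curves converge in $C^1$ to half great circles.

The ends $x,y$ of $E$ converge to antipodal points $p,-p$. These points lie on the limit of $P$, so they are its ends as well. Name the ends $a,b$ of $P$ so that $a\to p$ and $b\to-p$. Let $v,v'\in C_p$ be the midpoints of the limits of $P$ and $E$, respectively, and let $\alpha\in[0,\pi]$ be the angle between them. The complement of the two half circles has a component of area $1-\alpha/(2\pi)$. Each compact connected subset of this component eventually lies on one side of the closed curve in $P\cup E$. Therefore $1-\alpha/(2\pi)\leq\beta$, and so
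\begin{equation}\label{eq:wide}
\alpha>4\pi/5 .
\end{equation}

We now compare lengths to first order. Let $\delta=a+b\in\R^3$ and $\kappa=\epsilon+\|\delta\|$. We may assume that $(\epsilon,\delta)/\kappa$ converges to some $(s,u)\neq(0,0)$. Since $\delta$ is orthogonal to $a-b$, and $a-b\to2p$, the vector $u$ is orthogonal to $p$. Let $g(e)=sH(e)-\ip ue$.

If points $m\in\Sph$ converge to $e\in C_p$, then the mean value theorem gives
\begin{equation}\label{eq:broken}
d_0(a,m)+d_0(m,b)=\pi+\arccos\ip am-\arccos\ip{-b}m=\pi-\ip\delta e+o(\kappa).
\end{equation}
Fix $e\in C_p$, and consider the curve made of the great-circle arcs from $a$ to $e$ and from $e$ to $b$. By~\eqref{eq:half}, the integral of $f$ along it tends to $H(e)$. As $P$ is a shortest curve from $a$ to $b$, we deduce from~\eqref{eq:broken} that
\begin{equation}\label{eq:upper}
|E|\leq|P|\leq\pi+\kappa g(e)+o(\kappa).
\end{equation}

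In the other direction, apply~\eqref{eq:broken} to the midpoint of $P$, which converges to $v$. The integral of $f$ along $P$ tends to $H(v)$, so
\begin{equation}\label{eq:lowerP}
|P|\geq\pi+\kappa g(v)+o(\kappa).
\end{equation}
Next, let $m$ be the midpoint of $E$, which converges to $v'$. The part of $P$ from $a$ to $x$ has length tending to zero, so its velocity tends uniformly to $v$. As $\ip v{v'}<0$ by~\eqref{eq:wide}, the scalar product with $m$ decreases along this part when $\epsilon$ is small. Hence $d_0(x,m)\geq d_0(a,m)$. The same argument applies to the part of $P$ traversed from $b$ to $y$, whose velocity also tends to $v$, and gives $d_0(y,m)\geq d_0(b,m)$. The round length of $E$ is thus at least $d_0(a,m)+d_0(m,b)$. The integral of $f$ along $E$ tends to $H(v')$, so
\begin{equation}\label{eq:lowerE}
|E|\geq\pi+\kappa g(v')+o(\kappa).
\end{equation}

Comparing~\eqref{eq:lowerP} and~\eqref{eq:lowerE} with~\eqref{eq:upper}, we see that $v$ and $v'$ both minimize $g$ on $C_p$. By Lemma~\ref{lem:angle}, this contradicts~\eqref{eq:wide}.
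\end{proof}

\subsection{Proof of Main Technical Theorem}

Let $\beta<3/5$. Fix $\epsilon>0$ so small that Lemma~\ref{lem:noear} applies and the diameter of $\Phi_\epsilon$ is less than $2r_\epsilon$. From now on, lengths of curves and distances on $\Sph$ refer to $\Phi_\epsilon$.

For each positive integer $n$, we define a graph $G_n$ drawn on $\Sph$. Choose a finite set $\mathcal C_n$ of at least two great circles, whose poles come within distance $1/n$ of every point. Their crossing points cut these circles into some number $m_n$ of arcs. Let $M_n=nm_n$, and divide each such arc $e$ into $\lceil M_n|e|\rceil$ edges of equal length. This gives a connected plane graph.

Next, assign each point of the sphere to a nearest vertex of this graph. Attach to each vertex $\floor{N_nA}$ new leaves, where $A$ is the area assigned to it and $N_n$ is $n$ times the number of vertices before the leaves are added. Draw the new edges as curves of length at most $1/M_n$. The resulting plane graph is $G_n$. We give every edge of $G_n$ the length $1/M_n$, which is equivalent to using unit lengths.

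\begin{lemma}\label{lem:approx}
The graphs $G_n$, and all their subsequences, have the following properties.
\begin{enumerate}
\item\label{it:lip} Every path of $G_n$, parametrized by its length in $G_n$, is a $1$-Lipschitz curve in $\Sph$.
\item\label{it:follow} Let $\gamma$ be a piecewise smooth curve from $x$ to $y$ in an open set $U$, and let $\eta>0$. If $x_n,y_n\in V(G_n)$ converge to $x,y$, then for large $n$ there is an $x_n$--$y_n$ path of $G_n$ that is drawn in $U$ and has length at most $|\gamma|+\eta$.
\item\label{it:weight} The uniform distribution on $V(G_n)$ converges weakly to the area measure.
\end{enumerate}
\end{lemma}

\begin{proof}
Properties~\ref{it:lip} and~\ref{it:weight} hold by construction. For~\ref{it:follow}, it suffices to find such paths along some subsequence of any given subsequence. By inscribing a fine polygon, we may assume that $\gamma$ consists of short great-circle arcs. We may also assume that $x_n,y_n$ are not leaves, and that they lie on circles of $\mathcal C_n$ converging to great circles $C\ni x$ and $C'\ni y$.

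List $C$, then the great circles carrying the arcs of $\gamma$, then $C'$. Any two consecutive circles in the list pass through a common corner or end of $\gamma$. If they coincide, insert between them a different great circle through this point. Now replace each circle by a member of $\mathcal C_n$ converging to it, using the circles through $x_n$ and $y_n$ at the two ends. Since consecutive circles are transversal, their replacements cross at points converging to the corners and ends of $\gamma$.

Following these circles from one crossing to the next, we obtain an $x_n$--$y_n$ walk made of a fixed number of circular arcs. Each of them converges to an arc of $\gamma$ or to a point. So the walk eventually lies in $U$, and its length as a curve tends to $|\gamma|$. Its length in $G_n$ is larger by at most $m_n/M_n=1/n$ for each circular arc.
\end{proof}

We show that some $G_n$ satisfies Theorem~\ref{thm:technical}. Suppose instead that every $G_n$ has a shortest path $P_n$ and a path $Q_n$, taut with respect to $P_n$, such that each component of $G_n-V(P_n)-V(Q_n)$ has at most $\beta|V(G_n)|$ vertices. We pass to subsequences freely.

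We may assume that the ends of $P_n$ converge. By Lemma~\ref{lem:approx}\ref{it:follow}, the upper limit of the length of $P_n$ is at most the distance between the two limit points. By Lemma~\ref{lem:approx}\ref{it:lip} and the Arzel\`a--Ascoli theorem, we may then assume that $P_n$ converges uniformly to a shortest curve $P$, possibly a single point. Let $\Omega=\Sph\setminus P$. For $x,y\in\Omega$, let $d_\Omega(x,y)$ be the infimum of the lengths of piecewise smooth curves from $x$ to $y$ in $\Omega$.

\begin{lemma}\label{lem:slit}
The function $d_\Omega$ is bounded. Moreover, $d_\Omega(x,y)\leq|P|+o(1)$ as the distances from $x$ and $y$ to $P$ tend to zero.
\end{lemma}

\begin{proof}
Since $P$ is a smooth simple arc or a point, it has a neighborhood with smooth coordinates in which $P=[0,|P|]\times\{0\}$, traversed at unit speed. For small $\eta>0$, the boundary of the rectangle $[-\eta,|P|+\eta]\times[-\eta,\eta]$ is a closed curve in $\Omega$ of length $2|P|+O(\eta)$. Every point of $\Omega$ in the rectangle is joined to this curve by a vertical segment in $\Omega$ of length $O(\eta)$. Going around the rectangle the shorter way proves the second statement. For the first, note that any point of $\Omega$ can reach the rectangle by following a shortest curve towards $P$.
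\end{proof}

\begin{lemma}\label{lem:limit}
There is a $1$-Lipschitz curve $Q\colon[0,\lambda]\to\Sph$ such that
\begin{enumerate}
\item\label{it:taut} $s'-s\leq d_\Omega(Q(s),Q(s'))$ whenever $s<s'$ and $Q(s),Q(s')\in\Omega$, and
\item\label{it:area} every component of $\Sph\setminus(P\cup Q)$ has area at most $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that vertices $x_n,y_n$ of $Q_n$ converge to points $x,y\in\Omega$. Any curve in $\Omega$ has a neighborhood that avoids $P_n$ for all large $n$. Since $Q_n$ is taut, Lemma~\ref{lem:approx}\ref{it:follow} shows that
\begin{equation}\label{eq:taut}
\text{the subpath of $Q_n$ from $x_n$ to $y_n$ has length at most $d_\Omega(x,y)+o(1)$.}
\end{equation}

For $\delta>0$, let $Q_n^\delta$ be the smallest subpath of $Q_n$ containing all its vertices at distance at least $\delta$ from $P$. If there is no such vertex, let $Q_n^\delta$ be any single vertex of $Q_n$. For fixed $\delta$, compactness and~\eqref{eq:taut} imply that $Q_n^\delta$ has length at most $1+\sup d_\Omega$ for all large $n$. So if $\delta_n$ tends to zero slowly enough, the paths $Q_n^{\delta_n}$ have bounded length. We may assume that they converge uniformly to a $1$-Lipschitz curve $Q$, parametrized by the limit of their length parameters. Property~\ref{it:taut} follows from~\eqref{eq:taut}.

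The rest of $Q_n$ lies within distance $\delta_n+1/M_n$ of $P$. Hence every compact set disjoint from $P\cup Q$ avoids $P_n\cup Q_n$ for large $n$. Let $W$ be a component of $\Sph\setminus(P\cup Q)$, and let $K\subseteq W$ be compact. For large $n$, all vertices of $G_n$ in $K$ belong to one component of $G_n-V(P_n)-V(Q_n)$. Indeed, otherwise vertices in different components would converge, along a subsequence, to two points of $K$. Applying Lemma~\ref{lem:approx}\ref{it:follow} to a curve joining these points in $W$ would give a contradiction. By Lemma~\ref{lem:approx}\ref{it:weight}, the interior of $K$ has area at most $\beta$. Letting $K$ exhaust $W$ proves~\ref{it:area}.
\end{proof}

By Lemma~\ref{lem:limit}\ref{it:taut}, the curve $Q$ is injective on $Q^{-1}(\Omega)$. On each component of $Q^{-1}(\Omega)$ it is locally shortest and has unit speed, so it is a geodesic. Every such component that contains neither $0$ nor $\lambda$ therefore gives an ear of $P$.

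Suppose that one of these ears starts at time $s$, and that the same ear or a later one ends at time $s'$. Apply Lemma~\ref{lem:limit}\ref{it:taut} to times slightly after $s$ and slightly before $s'$. Together with Lemma~\ref{lem:slit}, this gives
\begin{equation}\label{eq:short}
s'-s\leq|P| .
\end{equation}
Each ear is longer than $r_\epsilon$ by~\eqref{eq:ear}, and $|P|<2r_\epsilon$. So there is at most one ear.

Thus $P\cup Q$ is a plane graph of area zero. It consists of $P$, at most one ear, and at most two further arcs, each of which has a free end. If there is no ear, then this graph is a forest and its complement is connected, contrary to Lemma~\ref{lem:limit}\ref{it:area}. Hence there is an ear $E$, and the graph has exactly two faces. Up to sets of area zero, they are the two sides of the closed curve in $P\cup E$. So $E$ is $\beta$-balanced by Lemma~\ref{lem:limit}\ref{it:area}, and $|E|\leq|P|$ by~\eqref{eq:short}. This contradicts Lemma~\ref{lem:noear}, and Theorem~\ref{thm:technical} is proved.

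\end{document}
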